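\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The intersection pairing on singular moduli spaces]
{The intersection pairing on singular moduli spaces of vector bundles:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

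\begin{document}

\begin{abstract}
Felisetti and Trapeznikova located the intersection cohomology of the moduli
space of semistable degree-$0$ bundles on a curve inside the cohomology of a
parabolic moduli space, and expressed its pairing as an iterated residue. We
give a short proof of their theorem in every rank, with one sign convention
corrected. A single dimension count replaces the structure theory of the
forgetful map, and no relatively ample class is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$ and a rank $r\ge2$.
We write $\Ms_d$ for the moduli space of semistable rank-$r$ bundles on $C$
whose determinant is a given line bundle of degree $d$. It is an irreducible
projective variety of dimension $n=(r^2-1)(g-1)$. The space $\Ms_1$ is smooth.
Atiyah and Bott \cite{AB} found generators of its cohomology, and Jeffrey and
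Kirwan \cite{JK} computed their intersection numbers.

The space $\Ms_0$ is in general singular, and the corresponding problem is to
compute the Poincar\'e--Verdier pairing on $IH^*(\Ms_0)$. Kiem \cite{K06} did
this in rank $2$. Jeffrey, Kiem, Kirwan and Woolf \cite{JKKW} treated all
ranks, using partial desingularizations and Kiem's embedding of intersection
cohomology into equivariant cohomology \cite{K04}.

Felisetti and Trapeznikova \cite{FT} recently took another route, through a
smooth space $\Ps$ of parabolic bundles with two maps
\[
\Ms_0\xleftarrow{\ \pi\ }\Ps\xrightarrow{\ h\ }\Ms_1 .
\]
Their main theorem describes $IH^*(\Ms_0)$ as an explicit subspace of
$H^*(\Ps)$ and gives a residue formula for the pairing. Its proof rests on the
analysis of $\pi$ by Felisetti, Szenes and Trapeznikova \cite{FST}. That
analysis describes the fibers over sums of pairwise distinct stable bundles,
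and shows that the remaining strata support no summand of $R\pi_*\QQ$. The
proof also uses the relative Hard Lefschetz theorem, for which a relatively
ample class has to be identified.

Here we prove the theorem without these ingredients. Counting
Jordan--H\"older filtrations bounds the dimension of \emph{every} fiber of
$\pi$. The count involves only Euler characteristics, so repeated summands need
no separate treatment. With Verdier duality, the bound identifies the lowest
perverse summand of $R\pi_*\QQ$ with the intersection complex. This complex has
only scalar endomorphisms, so the pairing is an integral over $\Ps$, which we
push forward along $h$.

\subsection{Remarks}
Besides classical facts about the moduli spaces, we quote two results, both
also used in \cite{FT}: the Decomposition Theorem with Hard Lefschetz on the
base, and the Jeffrey--Kirwan formula for the smooth space $\Ms_1$. No result
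of \cite{FT} or \cite{FST} is assumed.

The plan of passing through $\Ps$ to $\Ms_1$ belongs to \cite{FT}, and
\S\ref{S:int} is a condensed form of their computation. The inequality of
Lemma \ref{lem:dim} is the \emph{virtual smallness} of Meinhardt and Reineke
\cite{MeR}. Mozgovoy and Reineke \cite{MoR} proved it for bundles with a
section, by identifying the fibers with quiver moduli spaces. Proposition
\ref{prop:pair} has an analogue on the moduli stack, due to Kiem \cite{K04};
see Bu and Kiem \cite[Proposition 2.6]{BK}. Lemma \ref{lem:sym} is due to
Szenes \cite{Sz}, and the proof we include follows \cite[\S2]{JK}.

Our statement departs from the one printed in \cite{FT} in one respect: our
$\tau_k$ is $(-1)^k$ times the $k$-th elementary symmetric polynomial. This
sign cannot be omitted, as an example in \S\ref{S:sign} shows.

\subsection{Contents of the paper}
After the preliminaries of \S\ref{S:IC}, we embed $IH^*(\Ms_0)$ into $H^*(\Ps)$
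in \S\ref{S:emb}. The residue formalism is set up in \S\ref{S:JK} and applied
to $\Ps$ in \S\ref{S:int}. The main result is Theorem \ref{thm:main}. The
closing comparison with \cite{FT} plays no part in its proof.

\section{Intersection cohomology and direct images}\label{S:IC}

\noindent\textbf{Convention:} Sheaves and cohomology groups have coefficients
in $\QQ$, and dimensions are complex.

Let $Y$ be an irreducible projective variety of dimension $n$, with dualizing
complex $\DD_Y$. Put $\I=IC_Y[-n]$, so that $IH^d(Y)=\mathbb{H}^d(Y,\I)$ and
$\I=\QQ$ on any smooth dense open set $Y^\circ$. The complex $IC_Y$ is simple
and self-dual \cite{BBD,GM}, whence
\begin{equation}\label{eq:rigid}
\mathrm{Hom}(\I\otimes\I,\DD_Y[-2n])=\mathrm{End}(IC_Y)=\QQ .
\end{equation}
The scalar attached to a morphism is read off on $Y^\circ$, where both
complexes are $\QQ$. The Poincar\'e--Verdier pairing
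$\langle\cdot,\cdot\rangle$ is induced by the morphism with scalar $1$.

\begin{theorem}[{\cite{BBD}, \cite[\S2.1]{dCM}}]\label{thm:DT}
Let $\pi\colon X\to Y$ be a morphism from a smooth projective variety. Then
\[
R\pi_*\QQ_X[n]\simeq\bigoplus_{j\in\Z}\K_j[-j],
\]
where each $\K_j$ is a finite sum of perverse intersection complexes
$IC(Z,\mathcal{L})$ of irreducible closed subvarieties $Z\subset Y$. If
$\theta\in H^2(Y)$ is ample, then
$\theta^l\colon\mathbb{H}^{-l}(Y,\K_j)\to\mathbb{H}^{l}(Y,\K_j)$ is an
isomorphism for all $j$ and all $l\ge0$.
\end{theorem}

\section{$IH^*(\Ms_0)$ as a subspace of $H^*(\Ps)$}\label{S:emb}

This section contains all the topology of the proof. Its outcome is
Propositions \ref{prop:emb} and \ref{prop:pair}.

\subsection{The parabolic moduli space}
Fix $p\in C$. Consider pairs $(W,\ell)$, where $W$ is a rank-$r$ bundle with
the chosen degree-$0$ determinant and $\ell\subset W_p$ is a line. A pair is
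\emph{stable} if every nonzero proper subbundle $E\subset W$ has $\deg E\le0$,
with strict inequality when $\ell\subset E_p$. Let $\Ps$ be the moduli space of
stable pairs, called $\Ps_0(r)$ in \cite{FT}, and let
$\pi\colon\Ps\to\Ms_0$ forget the line. Over the smooth dense open set
$\Ms_0^s$ of stable bundles, $\pi$ is a fibration with fiber
$\Phi=\mathbb{P}(W_p)\simeq\mathbb{P}^{r-1}$.

The next lemma is the classical Hecke correspondence (cf.\ \cite{NR},
\cite[\S7]{ST}). Let $\U'$ be a universal bundle on $\Ms_1\times C$. A
subscript $p$ denotes restriction to the point $p$.

\begin{lemma}\label{lem:hecke}
The space $\Ps$ is the projective bundle $h\colon\Ps\to\Ms_1$ of
one-dimensional quotients of $\U'_p$. In particular, it is smooth and
projective of dimension $n+r-1$. It carries a universal pair
$(\U,\F\subset\U_p)$ with an exact sequence
\begin{equation}\label{eq:ses}
0\to\U\to(h\times\id)^*\U'\to\F\boxtimes\mathcal{O}_p\to0 .
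\end{equation}
\end{lemma}

\begin{proof}
Given any pair $(W,\ell)$, let $W'\subset W(p)$ consist of the sections with
polar part in $\ell$. Then $\deg W'=1$ and $W'/W\simeq\ell$. Conversely, a
one-dimensional quotient of $W'_p$ gives back $W$ as the kernel of the map from
$W'$ to this quotient, and $\ell=\ker(W_p\to W'_p)$. Both constructions work in
families.

Saturation is a bijection $E\mapsto E'$ from subbundles of $W$ to subbundles of
$W'$. It raises the degree by $1$ if $\ell\subset E_p$, and preserves it
otherwise. So $(W,\ell)$ is stable exactly when all proper subbundles of $W'$
have degree at most $0$, that is, when $W'$ is stable.
\end{proof}

\subsection{The dimension count}

\begin{lemma}\label{lem:dim}
Let $Z\subset\Ms_0$ be an irreducible closed subvariety, and let
$S=S_1\oplus\dots\oplus S_k$ be a general point of $Z$, where the $S_a$ are
stable and not necessarily distinct. Then
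\[
\dim Z+2\dim\pi^{-1}(S)\le n+2(r-1)-(k-1).
\]
\end{lemma}

\begin{proof}
Put $r_a=\operatorname{rk}S_a$ and $q=(g-1)\sum_{a<b}r_ar_b$. Each $S_a$
depends on $r_a^2(g-1)+1$ parameters, and fixing $\det S$ removes $g$ of them.
Hence
\begin{equation}\label{eq:dimZ}
\dim Z\le\sum_a\big(r_a^2(g-1)+1\big)-g=n-2q+k-1 .
\end{equation}

If $(W,\ell)\in\pi^{-1}(S)$, then for one of the finitely many orderings of the
summands there is a filtration $0=W_0\subset\dots\subset W_k=W$ with
$W_a/W_{a-1}\simeq S_a$. We build the stack of such filtered bundles one step
at a time. Whatever $W_{a-1}$ is, the extensions of $S_a$ by $W_{a-1}$ form the
stack $[\mathrm{Ext}^1(S_a,W_{a-1})/\mathrm{Hom}(S_a,W_{a-1})]$, of dimension
\[
-\chi(S_a,W_{a-1})=(g-1)\,r_a(r_1+\dots+r_{a-1}).
\]
Forgetting the identification of the quotient with $S_a$ subtracts
$\dim\mathrm{Aut}(S_a)=1$. So the filtered bundles form a stack of dimension
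$q-k$, and the choice of $\ell$ adds $r-1$. A stable pair has automorphism
group $\C^*$, because $W'$ does, so passing to isomorphism classes adds $1$.
Thus $\dim\pi^{-1}(S)\le q-k+r$. Add twice this inequality to
\eqref{eq:dimZ}.
\end{proof}

\subsection{The embedding and the pairing}
We apply Theorem \ref{thm:DT} to $\pi\colon\Ps\to\Ms_0$.

\begin{proposition}\label{prop:emb}
We have $\K_j=0$ for $j<0$, and $\K_0\simeq IC_{\Ms_0}$.
\end{proposition}

\begin{proof}
Suppose that $\K_j$ has a summand with support $Z$, and take $S$ and $k$ as in
Lemma \ref{lem:dim}. Since $R\pi_*\QQ[n+r-1]$ is Verdier self-dual,
$\K_{2r-2-j}$ also has a summand with support $Z$. Its stalk at $S$ is nonzero
in degree $-\dim Z$. By proper base change, $\pi^{-1}(S)$ then has nonzero
cohomology in degree $n+2r-2-j-\dim Z$. This degree is at most
$2\dim\pi^{-1}(S)$, so Lemma \ref{lem:dim} gives $j\ge k-1$.

Therefore $j\ge0$, and every summand of $\K_0$ has support meeting $\Ms_0^s$.
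Over $\Ms_0^s$ the map $\pi$ is a $\mathbb{P}^{r-1}$-fibration, so $\K_0$
restricts there to $\QQ[n]$. It follows that $\K_0\simeq IC_{\Ms_0}$.
\end{proof}

\noindent\textbf{Notation:} Let $\iota\colon\I\to R\pi_*\QQ$ be the inclusion
of this lowest summand, scaled to be the pullback map over $\Ms_0^s$. It is a
perverse truncation morphism, so it does not depend on the splitting. It
induces an injection $i\colon IH^*(\Ms_0)\to H^*(\Ps)$.

\begin{proposition}\label{prop:pair}
If $\alpha,\beta\in IH^*(\Ms_0)$ have total degree $2n$, then for every
$\xi\in H^{2r-2}(\Ps)$
\[
\int_{\Ps}i(\alpha)\cup i(\beta)\cup\xi
=\langle\alpha,\beta\rangle\int_\Phi\xi .
\]
Equivalently, $i(\alpha)\cup i(\beta)=\langle\alpha,\beta\rangle\,[\Phi]$.
\end{proposition}

\begin{proof}
The left-hand side is the pairing induced by the composite
\[
\I\otimes\I\xrightarrow{\iota\cup\iota}R\pi_*\QQ
\xrightarrow{\ \xi\ }R\pi_*\QQ[2r-2]=R\pi_*\DD_{\Ps}[-2n]
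\xrightarrow{\mathrm{trace}}\DD_{\Ms_0}[-2n].
\]
Over $\Ms_0^s$ the trace is integration along the fibers, so there the
composite is multiplication by $\int_\Phi\xi$. Now apply \eqref{eq:rigid}.
\end{proof}

\section{Iterated residues and the pairing in $H^*(\Ms_1)$}\label{S:JK}

\subsection{Notation: universal classes and residues}\label{S:not}
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item Let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(C)$, with
$e_je_{j+g}=\omega$ the class of a point. Put
$\overline{\U}=\U\otimes(\det\U)^{-1/r}$, and define
$a_k,b_k^j,f_k\in H^*(\Ps)$ for $2\le k\le r$ by
\[
c_k(\overline{\U})=a_k\otimes1+\sum_jb_k^j\otimes e_j+f_k\otimes\omega .
\]
In the same way $\overline{\U'}$ defines
$\tilde a_k,\tilde b_k^j,\tilde f_k\in H^*(\Ms_1)$.

\item Let $V=\{x\in\C^r:\sum x_j=0\}$, with its standard bilinear form
$(\cdot,\cdot)$, and let $\partial_v$ be the derivative along $v\in V$. Put
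$\Delta=\prod_{j<k}(x_j-x_k)$, and define $\tau_k$ and $Q$ by
\[
\prod_j(t-x_j)=\sum_k\tau_k(x)\,t^{r-k},\qquad
Q=\sum_{k=2}^r\delta_k\tau_k\quad(\delta_2\ne0).
\]
We evaluate a symmetric function on a bundle by taking the $x_j$ to be the
\emph{negatives} of its Chern roots. Thus $\tau_k$ gives $c_k$.

\item Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\C^r$.
A permutation $\sigma\in\Sigma_r$ gives a basis
$\gamma_j=\varepsilon_{\sigma(j)}-\varepsilon_{\sigma(j+1)}$ of $V$ and
coordinates $y_j=(\gamma_j,x)$, for $1\le j<r$. We put
$\res_\sigma=\res_{y_{r-1}=0}\cdots\res_{y_1=0}$. This is a normalized integral
over a torus $|y_1|\ll\dots\ll|y_{r-1}|\ll1$, and it kills homogeneous
functions of degree other than $1-r$.

\item Let $c=(1/r,\dots,1/r,1/r-1)$. Then $\sigma c=\sum_j\frac jr\gamma_j$,
and $[c]_\sigma:=c-\sigma c=\varepsilon_{\sigma(r)}-\varepsilon_r$ is the
integer part of $c$ in the basis $(\gamma_j)$. Set
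\[
K_\sigma=\frac{\exp(\partial_{\sigma c}Q)}
{\prod_{j=1}^{r-1}\big(1-\exp(\partial_{\gamma_j}Q)\big)},
\qquad \kappa=(-1)^{\binom r2(g-1)} .
\]

\item Let $T\subset SU_r$ be the diagonal torus, and $u_1,\dots,u_{r-1}$ a real
orthonormal basis of $V=\mathrm{Lie}(T)\otimes\C$. Let $\zeta_a^j$ be the
$u_a$-component of the Maurer--Cartan form of the $j$-th factor of $T^{2g}$,
normalized by $\int_{T^{2g}}\exp\sum_{a,\,j\le g}\zeta_a^j\zeta_a^{j+g}=r^g$.
To a monomial $\nu=\prod_ka_k^{m_k}\prod_j(b_k^j)^{l_{k,j}}$ we attach the
corresponding monomial $\tilde\nu$ on $\Ms_1$ and the function
\[
G_\nu=\frac{\prod_k\tau_k^{m_k}}{\Delta^{2g-2}}
\int_{T^{2g}}\exp\Big(-\sum_{a,b}\sum_{j=1}^g
\zeta_a^j\zeta_b^{j+g}\,\partial_{u_a}\partial_{u_b}Q\Big)
\prod_{k,j}\Big(\sum_a\zeta_a^j\,\partial_{u_a}\tau_k\Big)^{l_{k,j}} .
\]
It is symmetric in $x$, since $\Sigma_r$ preserves the orientation of $T^{2g}$.
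\end{itemize}
The residues in our integral formulas are polynomials in
$\delta_2^{\pm1},\delta_3,\dots,\delta_r$. We may therefore regard the
$\delta_k$ either as formal parameters or as complex numbers.

\subsection{The formula of Jeffrey and Kirwan}

\begin{theorem}[{\cite[Theorem 9.12(a)]{JK}}]\label{thm:JK}
For a symmetric power series $R$ on $V$,
\[
\int_{\Ms_1}\exp\Big(\sum_k\delta_k\tilde f_k\Big)\,\tilde\nu\,
R(\overline{\U'}_p)=\frac{\kappa}{r}\res_{\id}\big[G_\nu\,R\,K_{\id}\big].
\]
\end{theorem}

\begin{remark}
In \cite{JK} the coordinates are numbered in the opposite order, and the
right-hand side appears as $\kappa/r!$ times a sum of $(r-1)!$ equal terms. The
formula is stated there for $R=1$ and $\delta_2=1$, which gives the above by
linearity and homogeneity.

Our sign for the Chern roots is the one for degree $+1$; the opposite sign
corresponds to degree $-1$. This is visible in Bu's algebro-geometric form of
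the formula \cite[\S1]{Bu}. There $K_{\id}$ arises as the geometric series
$\sum_d\exp(-\partial_dQ)$ over degree vectors $d\in\Z^r$, projected to $V$,
with total $1$ and all proper partial sums at most $0$.
\end{remark}

\subsection{A symmetry of the residues}

\begin{lemma}\label{lem:sym}
Suppose that $\Delta^NF$ is holomorphic near $0\in V$ for some $N$. Then
$\sum_{\sigma(1)=m}\res_\sigma[FK_\sigma]$ does not depend on
$m\in\{1,\dots,r\}$.
\end{lemma}

\begin{proof}
The gradient $\nabla Q\colon V\to V$ is $\Sigma_r$-equivariant, with
differential $-\delta_2\,\id$ at $0$. So it is a local change of coordinates
that multiplies each $x_j-x_k$ by a unit. Scaling $\delta_3,\dots,\delta_r$ to
zero shows that it preserves the homology class of each integration torus in
$\{\Delta\ne0\}$. Its Jacobian can be absorbed into $F$. We may thus assume
that $\partial_{\gamma_j}Q=y_j$.

For real $t\in V$, and with braces denoting fractional parts, put
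\[
K_\sigma^t=\prod_{j=1}^{r-1}
\frac{\exp(\{t_{\sigma(1)}+\dots+t_{\sigma(j)}\}\,y_j)}{1-\exp(y_j)} .
\]
Suppose first that $F$ is a linear combination of products
$\prod_{j<k}(x_j-x_k)^{-N_{jk}}$ with all $N_{jk}\ge2$. We claim that
\begin{equation}\label{eq:lattice}
\sum_{\sigma(1)=m}\res_\sigma[FK_\sigma^t]=\sum_\lambda e^{(t,\lambda)}F(\lambda),
\end{equation}
where $\lambda$ runs over the vectors in $(2\pi\sqrt{-1}\,\Z)^r$ with distinct
entries, modulo the diagonal. The series converges absolutely.

Fix $x_j=\lambda_j$ for $j\ne m$. As a function of $x_m$, the expression
$Fe^{\{t_m\}x_m}/(1-e^{x_m})$ is $O(|x_m|^{-2})$ on the circles whose radii are
large odd multiples of $\pi$. Its residues therefore add up to zero, which
means that
\[
\sum_{\lambda_m}e^{t_m\lambda_m}F(\lambda)=\sum_{j\ne m}e^{t_m\lambda_j}F_j,
\qquad
F_j=\res_{y=0}\frac{F|_{x_m=x_j+y}\;e^{\{t_m\}y}}{1-e^y}.
\]
Each $F_j$ is a function of the same kind in the remaining $r-1$ variables.
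Apply \eqref{eq:lattice} to it, with $j$ in place of $m$ and $t_j+t_m$ in place
of $t_j$. This proves \eqref{eq:lattice} by induction from the trivial case
$r=1$.

The right-hand side of \eqref{eq:lattice} does not involve $m$. For $t$ near
$c$ we have $K_\sigma^t=e^{(t-c,x)}K_\sigma$. Taking $F=\Delta^{-N}$ with
$N\ge2$ and differentiating in $t$ at $c$, we get the lemma for every
polynomial divided by $\Delta^N$. This suffices, as the residues see only
finitely many Taylor coefficients of $\Delta^NF$.
\end{proof}

\section{Intersection numbers on $\Ps$}\label{S:int}

Put $\eta=\frac1rc_1(\U_p)-c_1(\F)\in H^2(\Ps)$. This class is unchanged when
the universal pair is twisted by a line bundle from $\Ps$, so it restricts to
the hyperplane class on $\Phi=\mathbb{P}(W_p)$. By \eqref{eq:ses}, $\F$ is the
tautological quotient of $h^*\U'_p$, and $c_1(\U_p)=h^*c_1(\U'_p)$. We may
therefore number the Chern roots $-x_j$ of $h^*\overline{\U'}_p$ so that
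$x_r=\eta$. Any power series on $V$ that is symmetric in $x_1,\dots,x_{r-1}$
then defines a class on $\Ps$. We omit $h^*$ from the notation.

\begin{lemma}\label{lem:shift}
We have $a_k=\tilde a_k$, $b_k^j=\tilde b_k^j$ and
$f_k=\tilde f_k-\partial_c\tau_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:ses}, $\ch\U=\ch\U'-\omega e^{c_1(\F)}$. In particular
$c_1(\U)=c_1(\U')-\omega$, so
\[
\ch\overline{\U}=\big(\ch\overline{\U'}-\omega e^{-x_r}\big)(1+\omega/r)
=\ch\overline{\U'}-\omega\,\partial_c\sum_je^{-x_j}.
\]
Thus $R(\overline{\U})=R(\overline{\U'})-\omega\,\partial_cR$ when $R$ is a
power sum. Both sides are ring homomorphisms in $R$, because $\omega^2=0$.
Hence the equality holds for $R=\tau_k$.
\end{proof}

\begin{proposition}\label{prop:int}
For $s\ge0$ and $m\in\{1,\dots,r\}$,
\[
\int_{\Ps}\exp\Big(\sum_k\delta_kf_k\Big)\,\nu\,\eta^s
=\frac{\kappa}{(r-1)!}\sum_{\sigma(1)=m}\res_\sigma\big[G_\nu\,\psi\,K_\sigma\big],
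\qquad
\psi=\frac{x_r^s\exp(-\partial_cQ)}{\prod_{j<r}(x_j-x_r)} .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shift}, the integrand is
$\exp(\sum\delta_k\tilde f_k)\,\tilde\nu$ times $x_r^s\exp(-\partial_cQ)$. The
relative tangent bundle of $h$ has Chern roots $x_j-x_r$, $j<r$. So the
push-forward formula for a projective bundle takes $x_r^s\exp(-\partial_cQ)$ to
the symmetric power series
$R=\frac1{(r-1)!}\sum_{\sigma\in\Sigma_r}\sigma\psi$. By Theorem
\ref{thm:JK}, the integral equals
\[
\frac{\kappa}{r!}\sum_{\sigma\in\Sigma_r}
\res_{\id}\big[G_\nu\,(\sigma\psi)\,K_{\id}\big]
=\frac{\kappa}{r!}\sum_{\sigma\in\Sigma_r}\res_\sigma\big[G_\nu\,\psi\,K_\sigma\big],
\]
where we renamed the variables in each term. Group the terms according to
$\sigma(1)$. The $r$ groups have equal sums by Lemma \ref{lem:sym}.
\end{proof}

\section{The main result and its relation to the work of Felisetti and
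Trapeznikova}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $A$ be multiplication by $f_2$ on $H^*(\Ps)$, and read $\ker A^l$ as $0$
for $l\le0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $0\le d\le2n$,
\[
i\big(IH^d(\Ms_0)\big)=\bigoplus_{k\ge1}
\ker A^{n-d+k}\cap\operatorname{im}A^{k-1}\cap H^d(\Ps).
\]
\item Let $\alpha,\beta\in IH^*(\Ms_0)$ have total degree $2n$, and suppose that
\[
i(\alpha)\cup i(\beta)=\nu\prod_{k=2}^rf_k^{n_k},\qquad
\nu=\prod_{k=2}^ra_k^{m_k}\prod_{j=1}^{2g}(b_k^j)^{l_{k,j}} .
\]
Then, for any $m\in\{1,\dots,r\}$, the pairing $\langle\alpha,\beta\rangle$ is
the coefficient of $\prod_k\delta_k^{n_k}$ in
\begin{equation}\label{eq:main}
\frac{\kappa\prod_kn_k!}{(r-1)!}\sum_{\sigma(1)=m}\res_\sigma\left[
\frac{(-x_r)^{r-1}\,G_\nu}{\prod_{j<r}(x_r-x_j)}\cdot
\frac{\exp(-\partial_{[c]_\sigma}Q)}
{\prod_{j<r}\big(1-\exp(\partial_{\gamma_j}Q)\big)}\right].
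\end{equation}
If $i(\alpha)\cup i(\beta)$ is a linear combination of such monomials, the
formula applies term by term.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $L$ be a line bundle of degree $g-1$ on $C$, and
$\mathrm{pr}\colon\Ps\times C\to\Ps$ the projection. The theta line bundle on
$\Ms_0$ is ample, and it pulls back to $\det R\mathrm{pr}_*(\U\otimes L)^{-1}$
\cite{DN}. By Grothendieck--Riemann--Roch, its class $\theta$ satisfies
\[
\pi^*\theta=-\mathrm{pr}_*\ch_2(\U)=-\mathrm{pr}_*\ch_2(\overline{\U})=f_2 .
\]
The middle equality holds because $c_1(\U)$ is pulled back from $\Ps$.

By Theorem \ref{thm:DT}, $H^*(\Ps)$ therefore has a basis made of strings
$v,Av,\dots,A^lv$, with $v\in\mathbb{H}^{-l}(\Ms_0,\K_j)$ and $A^{l+1}v=0$. By
Proposition \ref{prop:emb}, we always have $j\ge0$, and the strings with $j=0$
span the image of $i$. Kernels and images of powers of $A$ are spanned by basis
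vectors. The vector $A^sv$ has degree $d=n+j-l+2s$. It lies in
$\operatorname{im}A^{k-1}$ exactly when $k\le s+1$, and in $\ker A^{n-d+k}$
exactly when $k\ge s+1+j$. Both hold if and only if $j=0$ and $k=s+1$. This
proves the equality and the directness of the sum.

(ii) Since $\int_\Phi\eta^{r-1}=1$, Proposition \ref{prop:pair} gives
$\langle\alpha,\beta\rangle=\int_{\Ps}i(\alpha)\cup i(\beta)\cup\eta^{r-1}$.
Evaluate this by Proposition \ref{prop:int} with $s=r-1$, using
$\sigma c-c=-[c]_\sigma$.
\end{proof}

\begin{remark}
For $m=r$, the $(r-1)!$ terms of \eqref{eq:main} differ only by a renaming of
$x_1,\dots,x_{r-1}$. So the pairing is a single iterated residue.
\end{remark}

\subsection{Comparison with the printed formula}\label{S:sign}
The bases $(\gamma_{r-1},\dots,\gamma_1)$ with $\sigma(1)=m$ form the
Hamiltonian basis $\mathcal{H}_m$ of \cite{FT}. For such a basis $\mathbf{B}$,
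the definition of the operator $\mathrm{iBer}$ used there amounts to
\[
\mathrm{iBer}_{\mathbf{B},Q}\Big[\frac{F}{\det\mathrm{Hess}_{\mathbf{B}}(Q)}\Big](v)
=\res_\sigma\frac{F\exp(\partial_vQ)}{\prod_j(1-\exp(\partial_{\gamma_j}Q))} .
\]
Also $\frac1r\sum_j(x_j-x_r)=-x_r$ on $V$. Hence Theorem \ref{thm:main} is the
main theorem of \cite[\S6.2]{FT}, except that $\tau_k$ is there the unsigned
elementary symmetric polynomial.

Replacing $\tau_k$ by $(-1)^k\tau_k$ multiplies the answer by $-1$ for each
factor $a_k$, $b_k^j$ or $f_k$ with $k$ odd. The two versions thus agree unless
the number of these factors is odd and the pairing is nonzero. We show that
this case occurs.

\begin{proposition}
Let $r=3$ and $g=20$. The monomial
\[
\mu=a_2\,a_3^4\,f_2^{31}f_3^{33}\prod_{j=1}^3b_2^jb_2^{j+20}
\prod_{j=4}^{11}b_2^jb_3^{j+20},
\]
which has $45$ factors with $k=3$, equals $i(1)\cup i(\beta)$ for some
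$\beta\in IH^{2n}(\Ms_0)$ with $\langle1,\beta\rangle\ne0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:pair}, it is enough to show that $\mu$ is a nonzero
multiple of $[\Phi]$. The classes $\tilde a_k,\tilde b_k^j,\tilde f_k$ generate
$H^*(\Ms_1)$ \cite{AB}. So $H^4(\Ps)$ is spanned by $\eta^2$ and by
$\eta f_2,f_3,f_2^2,a_2$, and the last four vanish on $\Phi$. We must show that
$\int\mu\xi$ is zero when $\xi$ is one of these four, and nonzero for
$\xi=\eta^2$.

Take $\sigma=\id$, and put $u=\partial_{\gamma_1}Q$, $v=\partial_{\gamma_2}Q$
and $\phi_k=x_k^s/\prod_{j\ne k}(x_j-x_k)$. Use Proposition \ref{prop:int}
first with $m=3$ and then averaged over $m$. Up to the sign $\kappa$, its
right-hand side becomes
\[
\res\frac{G_\nu\,\phi_1e^{u+v}}{(1-e^u)(1-e^v)}
=\frac13\res\frac{G_\nu\,(\phi_1e^{u+v}+\phi_2e^v+\phi_3)}{(1-e^u)(1-e^v)} .
\]
The factors multiplying $G_\nu\phi_k$ have the form
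$\frac14(\coth\frac u2\pm1)(\coth\frac v2\pm1)$. As $G_\nu$ has degree $29$ in
$\delta$, only their parts of a single degree $N$ in $(u,v)$ contribute.

For $\xi=\eta f_2$ or $f_3$ we have $N=36$. The three parts then coincide, and
$\sum\phi_k=0$ because $s\le1$. So these two integrals vanish.

For $\xi=f_2^2,a_2,\eta^2$ we have $N=37,35,35$. The first expression then
contributes a nonzero multiple of
\[
2\res\big[G_\nu\phi_1(u^N+v^N)\big]
=\res\big[G_\nu(\phi_1+\phi_2-\phi_3)u^N\big].
\]
This equality follows by renaming variables, from $\res_{123}=-\res_{213}$ and
the residue theorem on $\mathbb{P}(V)$, which reads
$\res_{123}+\res_{231}+\res_{312}=0$.

Substitute $x=t(1+\rho,1-\rho,-2)$, $z=\rho^2$ and $w=-2t\delta_3/\delta_2$, so
that $u=-2\delta_2t\rho(1-w)$. Let $H$ be the Hessian of $Q$. Up to a constant,
the integral over $T^{2g}$ is
\[
(\det H)^9\,\big(\nabla\tau_2,\mathrm{adj}(H)\nabla\tau_2\big)^3
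\big(\nabla\tau_2,\mathrm{adj}(H)\nabla\tau_3\big)^8 .
\]
Up to constants and powers of $t$ and $\delta_2$, we find
$G_\nu/(9-z)=\rho^{-38}\Gamma$ for the $a,b$-part $\nu$ of $\mu$, where modulo
$z^2$
\[
\Gamma=\frac{(1+\frac z3)(1-z)^4}{(1-\frac z9)^{39}}
\Big(1-w^2-\frac{zw^2}3\Big)^9\Big(1-w+\frac z3+zw\Big)^3
\Big(1-w-z-\frac{2zw}3\Big)^8 .
\]
Moreover $(9-z)(\phi_1+\phi_2-\phi_3)$ equals $-2/t^2$ for $s=0$ and $1-z$ for
$s=2$. Put $E=(1-w)^{54}(1+w)^8=\sum E_jw^j$. The three integrals are then
nonzero multiples of the coefficients of $w^{33}$ in, respectively,
\begin{align*}
[z^0]\,(1-w)^{37}\Gamma&=(1-w)^{57}(1+w)^9,\\
[z^1]\,(1+\tfrac z3)(1-w)^{35}\Gamma&=-\tfrac13(18+28w+19w^2)E,\\
[z^1]\,(1-z)(1-w)^{35}\Gamma&=-\tfrac13(22+28w+15w^2)E .
\end{align*}
The first polynomial is antipalindromic of degree $66$, so its middle
coefficient is zero. The relations $E_{30}=E_{32}$ and
$(j+1)E_{j+1}=-46E_j-(63-j)E_{j-1}$ show that $(E_{33},E_{32},E_{31})$ is a
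nonzero multiple of $(2,-23,32)$. Finally,
$18\cdot2-28\cdot23+19\cdot32=0$, whereas
$22\cdot2-28\cdot23+15\cdot32=-120$.
\end{proof}

\end{document}
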